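# A short proof of the Brunn–Minkowski inequality for chord integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Lu and Sun proved the Brunn–Minkowski inequality for the chord integral $I_q$ in $\mathbb R^n$, with its equality case, for $0<q\le n+3+\eta_n$. We give a short proof of the whole theorem, with $\eta_n=(5n)^{-6}$. The only geometric inequalities we quote are the classical Brunn–Minkowski and Prékopa–Leindler inequalities. The proof works directly with arbitrary convex bodies. It needs no shape derivatives, no partial differential equations, and no smooth or polygonal approximation.

## 1. Introduction

A convex body is a compact convex set with nonempty interior, and $|K|$ denotes its volume. For $u\in S^{n-1}$ and $y\in u^\perp$, let $\ell_K(y,u)$ be the length of $K\cap(y+\mathbb Ru)$. For $q>0$ put
$$
Z_q(K,u)=\int_{u^\perp}\ell_K(y,u)^q\,dy,\qquad I_q(K)=\int_{S^{n-1}}Z_q(K,u)\,d\sigma(u),
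$$
where $\sigma$ is the uniform probability measure. For $0<q<1$, the chord integral $I_q$ is a constant multiple of the fractional perimeter of order $1-q$.

**Theorem.** *Let $n\ge2$, $\eta_n=(5n)^{-6}$ and $0<q\le n+3+\eta_n$. For all convex bodies $K,L\subset\mathbb R^n$,*
$$
I_q(K+L)^{\frac1{n+q-1}}\ge I_q(K)^{\frac1{n+q-1}}+I_q(L)^{\frac1{n+q-1}},
$$
*with equality if and only if $K$ and $L$ are homothetic.*

### Previous results

With a non-explicit $\eta_n>0$, this is the main theorem of Liu, Lu and Sun [9, Theorem 1.1]. Theirs is the only proof of the full range that I know.

The cases $q=1$ and $q=n+1$ are classical, and Y. Li announced the range $[1,n+1]$ (see [9]). Li, Wan and Zhang [8] proved the theorem for $q\in[1,n+2]\cup\{n+3\}$, and for $q\in[1,5]$ in the plane. Their tools include theorems of Cordero-Erausquin and Eskenazis [3] and of Hadwiger [7]. They showed that the inequality fails for $q>n+1+\beta_*$, where $\beta_*\approx2.88$. They also showed that Brunn–Minkowski inequalities for dual quermassintegrals of symmetric bodies transfer to chord integrals with $q>1$. For inequalities of that type, see [11, 14].

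### What is new

The contribution is the proof, together with the explicit value of $\eta_n$, which I have not optimized.

| Range | Proof in [9] | Proof here |
|---|---|---|
| $0<q<1$ | Planar case by a Hessian formula for polygons, a matrix comparison and approximation; equality by the Brenier map | Planar case by an inequality between means of two numbers; equality by the classical equality case |
| $1<q<n+1$ | Quotes the Sadovsky–Zhang theorem [11] | Prékopa–Leindler and completing a square |
| $n+1<q<n+3$ | A weighted Brascamp–Lieb type inequality, a differential inequality and mollification | The Fourier transform of one pointwise inequality |
| Just above $n+3$ | Second variation, a Neumann problem, John's theorem, the Payne–Weinberger inequality and smoothing; quotes Hadwiger's inequality | A one-dimensional coupling; Hadwiger's inequality is proved |

### Borrowed ideas

The reduction to two directions and planar slices in Section 3 comes from [9]. So does the plan of perturbing Hadwiger's inequality in Section 6. Linear inequalities for $Z_q$ at equal volumes, and strictness from the covariogram at the origin, appear in [8].

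Lemma 2 is a functional form of the symmetric case of the bilinear (B)-theorem of Milman, Nakamura and Tsuji [10], which extends [4]. They prove it with a forward–reverse Brascamp–Lieb inequality, and they also pass to Gaussian mixtures. Our proof uses the rotation of two copies, a device that goes back to Brascamp and Lieb (see the introduction of [1]).

The kernel representation in Section 5 is classical [13]. Lemma 3 is Hadwiger's, and I claim no originality for its proof. Lemma 4 is an elementary stability estimate in the spirit of [2, 5].

## 2. Preliminaries

Throughout,
$$K_t=(1-t)K+tL,\qquad M=K_{1/2}.$$
We use two classical results [6, 12].

**(BM)** For nonempty compact convex sets, $|M|\ge\sqrt{|K||L|}$. For convex bodies, equality holds only if $K$ and $L$ are translates.

**(PL)** If $f,g,h\ge0$ are integrable on $\mathbb R^m$ and $h(\frac{x+y}2)\ge\sqrt{f(x)g(y)}$ for all $x,y$, then $\int h\ge\sqrt{\int f\int g}$. We also use the standard consequence that marginals of log-concave functions are log-concave.

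The functionals $Z_q(\cdot,u)$ and $I_q$ are positive, increasing, translation invariant, and homogeneous of degree $n+q-1$. They are therefore continuous: if $0\in\operatorname{int}K$, every body close to $K$ lies between $(1-\varepsilon)K$ and $(1+\varepsilon)K$. Rotating the body shows that $Z_q(K,u)$ is also continuous in $u$.

### Reduction to midpoints

**Lemma 1.** *Let $F$ be a continuous, $1$-homogeneous functional on convex bodies. Suppose that for each pair $K,L$ there are $\alpha,\beta>0$ with*
$$F(\alpha K+\beta L)\ge\alpha F(K)+\beta F(L).$$
*Then $F(K+L)\ge F(K)+F(L)$ for all $K,L$. The conclusion is strict for every pair for which the hypothesis is strict.*

*Proof.* Let $\phi(t)=F(K_t)-(1-t)F(K)-tF(L)$, so that $\phi(0)=\phi(1)=0$. If $\phi$ is negative somewhere, there are $s<t$ with $\phi(s)=\phi(t)=0$ and $\phi<0$ on $(s,t)$. The hypothesis for $K_s,K_t$ gives $\phi(\frac{\alpha s+\beta t}{\alpha+\beta})\ge0$, a contradiction. So $\phi(\frac12)\ge0$, which is the inequality.

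As this holds for all pairs, $\phi$ is concave. If it is positive at one point, it is therefore positive at $\frac12$. ∎

We shall prove the following statement.

> **(∗)** If $I_q(K)=I_q(L)$ and $K,L$ are not translates, then $I_q(M)>I_q(K)$.

The Theorem follows. Homothetic bodies give equality by homogeneity and translation invariance. For any other pair, choose $\alpha,\beta$ with $I_q(\alpha K)=I_q(\beta L)$. Then (∗) gives the strict hypothesis of Lemma 1 for $F=I_q^{1/(n+q-1)}$.

### Energies

Let $g_K(z)=|K\cap(K+z)|$ be the covariogram. For $q>1$ we write $r=q-n-1$. For $s\ge0$ we have $g_K(su)=\int_{u^\perp}(\ell_K(y,u)-s)_+\,dy$. Polar coordinates then give
$$
E_r(K):=\int_K\int_K|x-y|^r\,dx\,dy=\int_{\mathbb R^n}g_K(z)|z|^r\,dz=\frac{n\omega_n}{q(q-1)}\,I_q(K),
$$
where $\omega_n$ is the volume of the unit ball. So for $q>1$ we may replace $I_q$ by $E_r$ in (∗). Since $E_0(K)=|K|^2$, the case $q=n+1$ is (BM).

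### Quantiles

We use the parametrization from the classical proof of (BM). Fix $\theta\in S^{n-1}$, and let $f_K(s)$ be the $(n-1)$-volume of $K\cap\{x\cdot\theta=s\}$. This function is log-concave, and it is positive and continuous in the interior of its support. Define the increasing $C^1$ function $Q_K$ on $(0,1)$ by
$$
\int_{-\infty}^{Q_K(p)}f_K=p\,|K|,\qquad\text{so that}\qquad Q_K'=\frac{|K|}{f_K(Q_K)}.
$$
Put $Q=\frac12(Q_K+Q_L)$. The section of $M$ at height $Q(p)$ contains the Minkowski average of the section of $K$ at $Q_K(p)$ and the section of $L$ at $Q_L(p)$.

## 3. The range $0<q\le1$

**Two directions.** Fix $u,v\in S^{n-1}$ and $\alpha,\beta\ge0$, not both zero. Let $\Phi=\alpha Z_q(\cdot,u)+\beta Z_q(\cdot,v)$. We claim that for all convex bodies $K,L$,
$$
\Phi(M)\ge\sqrt{\Phi(K)\Phi(L)}.\tag{1}
$$

First let $n=2$ and $|K|=|L|=1$. Take $\theta\perp u$, and let $a=f_K(Q_K)$ and $b=f_L(Q_L)$. These are chord lengths in direction $u$. We have $Q_K'=1/a$, $Q_L'=1/b$ and $f_M(Q)\ge\frac{a+b}2$. By the arithmetic–harmonic mean inequality and the concavity of $s^{1-q}$,
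$$
\begin{aligned}
Z_q(M,u)&\ge\int_0^1\Big(\frac{a+b}2\Big)^q\,\frac{a^{-1}+b^{-1}}2\,dp
\ \ge\int_0^1\Big(\frac{a^{-1}+b^{-1}}2\Big)^{1-q}dp\\
&\ge\int_0^1\frac{a^{q-1}+b^{q-1}}2\,dp
=\frac{Z_q(K,u)+Z_q(L,u)}2 .
\end{aligned}
$$
The same holds for $v$, and hence for $\Phi$. Since $s^{1/(1+q)}$ is concave, $F=\Phi^{1/(1+q)}$ satisfies $F(K+L)\ge F(K)+F(L)$ for bodies of unit area. Lemma 1 extends this to all planar bodies, and (1) follows for $n=2$.

For $n\ge3$, choose a two-dimensional subspace $P$ containing $u$ and $v$. For $z\in P^\perp$ put $K^z=(K-z)\cap P$. Let $\Phi_P$ be the corresponding planar functional, set to zero on sets without interior in $P$. Nonempty sections without interior occur only for a null set of $z$, so Fubini's theorem gives
$$\Phi(K)=\int_{P^\perp}\Phi_P(K^z)\,dz.$$
Since $M^{(z+z')/2}\supset\frac12(K^z+L^{z'})$, the planar case and (PL) give (1).

**All directions.** Suppose $I_q(K)=I_q(L)$. Consider the continuous functions
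$$
A(u)=Z_q(L,u)-Z_q(K,u),\qquad B(u)=Z_q(M,u)-Z_q(K,u).
$$
By (1), if $\alpha,\beta\ge0$ and $\alpha A(u)+\beta A(v)=0$, then $\alpha B(u)+\beta B(v)\ge0$. Thus $B\ge0$ wherever $A=0$, and
$$
\frac{B(u)}{A(u)}\ge\frac{B(v)}{A(v)}\qquad\text{whenever }A(u)>0>A(v).
$$
Since $\int A\,d\sigma=0$, either $A\equiv0$ or $A$ takes both signs. In the first case take $\lambda=0$. In the second take a real $\lambda$ separating the two sets of ratios. Then $B\ge\lambda A$ everywhere, and integration gives $I_q(M)\ge I_q(K)$.

**Equality.** Suppose also that $I_q(M)=I_q(K)$. Then $B=\lambda A$ by continuity. The function $A$ has a zero $u$, and there
$$Z_q(K,u)=Z_q(L,u)=Z_q(M,u).$$
Writing $K|u^\perp$ for the orthogonal projection, put
$$
\widetilde K=\{y+su:\ y\in K|u^\perp,\ 0\le s\le\ell_K(y,u)^q\},
$$
and define $\widetilde L,\widetilde M$ likewise. Since $q\le1$, these are convex bodies and $\widetilde M\supset\frac12(\widetilde K+\widetilde L)$. They have the same volume, so by (BM) all three are translates of one another.

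Now $|K|=Z_{1/q}(\widetilde K,u)$, and similarly for $L$ and $M$. Hence $|K|=|L|=|M|$, and $K,L$ are translates by (BM). This proves (∗).

## 4. The range $1<q<n+1$

**Lemma 2.** *Let $h_t(z)$ be a continuous, compactly supported, log-concave function of $(t,z)\in[0,1]\times\mathbb R^n$. Suppose each $h_t$ is even and not identically zero. Then*
$$
G(t,s)=\int_{\mathbb R^n}h_t(z)\exp(-e^s|z|^2)\,dz
$$
*is log-concave on $[0,1]\times\mathbb R$.*

*Proof.* Fix $(t,s)$ and an increment $(\tau,\kappa)$ with $t\pm\tau\in[0,1]$. Put $\lambda=2e^s$, $c=\cosh\kappa$ and $b=\tanh\kappa$. Completing the square gives
$$
e^\kappa|x+w|^2+e^{-\kappa}|x-w|^2=2c\,|w+bx|^2+\frac2c\,|x|^2 .
$$
Writing the two integration variables as $x+w$ and $x-w$, we obtain
$$
G(t+\tau,s+\kappa)\,G(t-\tau,s-\kappa)=2^n\iint e^{-\lambda|x|^2/c}\,H_x(1,w)\,dw\,dx,
$$
where, for $-1\le\beta\le1$,
$$
H_x(\beta,w)=h_{t+\beta\tau}(x+w)\,h_{t-\beta\tau}(x-w)\,e^{-\lambda c|w+\beta bx|^2}.
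$$
The function $H_x$ is log-concave in $(\beta,w)$, and $H_x(-1,w)=H_x(1,-w)$. By (PL), $\int H_x(1,w)\,dw\le\int H_x(0,w)\,dw$. Hence the product above is at most
$$
R(c):=2^n\iint h_t(x+w)\,h_t(x-w)\,e^{-\lambda(c|w|^2+|x|^2/c)}\,dw\,dx .
$$

The function $R$ is smooth on $(0,\infty)$, and $R(1)=G(t,s)^2$. Since $h_t$ is even, exchanging $x$ and $w$ shows that $R(c)=R(1/c)$. So $R'(1)=0$. As $c=1+O(\kappa^2)$, we get
$$
G(t+\tau,s+\kappa)\,G(t-\tau,s-\kappa)\le G(t,s)^2\big(1+O(\kappa^4)\big).
$$
The restriction $\psi$ of $\log G$ to any segment is therefore a continuous function with
$$
\limsup_{d\to0}\frac{\psi(p+d)+\psi(p-d)-2\psi(p)}{d^2}\le0
$$
at each interior point $p$.

Such a function is concave, by Schwarz's classical argument. For $\varepsilon>0$, the function $\psi(p)-\varepsilon p^2$ minus any affine function has no interior local minimum. So $\psi(p)-\varepsilon p^2$ lies above each of its chords, and we let $\varepsilon\to0$. ∎

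Now let $-n<r<0$, and let $K,L$ not be translates. The function
$$g_{K_t}(z)=\int\mathbf 1_{K_t}(x)\,\mathbf 1_{K_t}(x-z)\,dx$$
is continuous, compactly supported and even in $z$. It is log-concave in $(t,z)$, being a marginal of the indicator of a convex set. So Lemma 2 applies to
$$
h_t(z)=\min\{g_{K_t}(z),\ |K|^{1-t}|L|^t\}.
$$
We have $h_0=g_K$, $h_1=g_L$ and $h_{1/2}\le g_M$. The last inequality is strict near $0$, since $g_M(0)=|M|>\sqrt{|K||L|}$. Moreover,
$$
\int_{\mathbb R}G(t,s)\,e^{-rs/2}\,ds=\Gamma(-r/2)\int_{\mathbb R^n}h_t(z)|z|^r\,dz<\infty .
$$
Applying (PL) in the variable $s$ gives
$$
E_r(M)>\int h_{1/2}(z)|z|^r\,dz\ge\sqrt{E_r(K)E_r(L)}.
$$
This proves (∗).

## 5. The range $n+1<q<n+3$

Here $0<r<2$. The key is the pointwise inequality
$$
\Delta:=\mathbf 1_M*\mathbf 1_M-\mathbf 1_K*\mathbf 1_L\ge0 .\tag{2}
$$
To prove it at $x$, let $C=K\cap(x-L)$, so that $x-C=L\cap(x-K)$. The Minkowski average of $C$ and $x-C$ lies in $M\cap(x-M)$. By (BM), $|M\cap(x-M)|\ge|C|$, which is (2).

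Let $\varphi_K(\xi)=\int_Ke^{i\xi\cdot x}\,dx$. The Fourier transform of $\Delta$ is $\varphi_M^2-\varphi_K\varphi_L$. By (2), its modulus is at most $\int\Delta=|M|^2-|K||L|$. The triangle inequality and the arithmetic–geometric mean inequality give
$$
\begin{aligned}
|M|^2-|\varphi_M|^2&\ge|K||L|-|\varphi_K||\varphi_L|\\
&\ge\frac{|L|}{2|K|}\big(|K|^2-|\varphi_K|^2\big)+\frac{|K|}{2|L|}\big(|L|^2-|\varphi_L|^2\big).
\end{aligned}\tag{3}
$$
If $K,L$ are not translates, the first inequality is strict for all large $|\xi|$. Indeed, $|M|^2>|K||L|$, and the three transforms tend to zero.

For $0<r<2$, the integral $\int_{\mathbb R^n}(1-\cos(\xi\cdot z))|\xi|^{-n-r}\,d\xi$ converges. By rotation and scaling it is a positive multiple of $|z|^r$. Hence
$$
E_r(K)=c_{n,r}\int_{\mathbb R^n}\big(|K|^2-|\varphi_K(\xi)|^2\big)\,|\xi|^{-n-r}\,d\xi,\qquad c_{n,r}>0 .
$$
Integrating (3) yields
$$
E_r(M)>\frac{|L|}{2|K|}E_r(K)+\frac{|K|}{2|L|}E_r(L)\ge\sqrt{E_r(K)E_r(L)}.
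$$
This proves (∗).

## 6. The range $n+3\le q\le n+3+\eta_n$

Let $c_K$ be the centroid of $K$, and let $J(K)=\int_K|x-c_K|^2\,dx$. Then $E_2(K)=2|K|\,J(K)$. The next lemma shows that $J$ alone satisfies the midpoint inequality. The factor $|K|$ therefore leaves a margin, which we use to increase the exponent.

**Lemma 3** (Hadwiger [7]). $J(M)\ge\sqrt{J(K)J(L)}$.

*Proof.* The quadratic form
$$J_K(\theta)=\int_K(\theta\cdot(x-c_K))^2\,dx=\min_{s\in\mathbb R}\int_K(\theta\cdot x-s)^2\,dx$$
has trace $J(K)$. Fix a unit vector $\theta$, and translate so that $c_M=0$.

Replacing $K,L$ by $K+s\theta$, $L-s\theta$ does not change $M$. Consider the fraction of $\int(\theta\cdot x)^2dx$ that comes from the half-space $\{\theta\cdot x>0\}$. As $s$ runs through $\mathbb R$, it moves continuously from $0$ to $1$ for the first body and from $1$ to $0$ for the second. Choose $s$ so that the two fractions agree.

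The weight $(\theta\cdot x)^2$ is log-concave on each half-space $\{\pm\,\theta\cdot x>0\}$. Applying (PL) on each and adding, we get
$$
J_M(\theta)\ge\Big(\int_{K+s\theta}(\theta\cdot x)^2dx\int_{L-s\theta}(\theta\cdot x)^2dx\Big)^{1/2}\ge\sqrt{J_K(\theta)J_L(\theta)} .
$$

The form $J_K/J(K)-J_L/J(L)$ has trace zero. It thus vanishes at some unit vector, and has trace zero on the orthogonal complement. By induction it vanishes at every vector of some orthonormal basis. Summing the last display over this basis proves the lemma. ∎

### A coupling

Until the last paragraph of this section, assume that $K$, $L$ and $M$ have diameters in $[\frac12,1]$.

Let $\theta,U,V$ be independent, with $\theta$ uniform on $S^{n-1}$ and $U,V$ uniform on $(0,1)$. Using quantiles in direction $\theta$, define
$$
S_C=|Q_C(U)-Q_C(V)|\in[0,1],\qquad C\in\{K,L,M\}.
$$
This variable has the law of $|\theta\cdot(X-Y)|$, where $X,Y$ are uniform in $C$ and $\theta,X,Y$ are independent. Writing $\|\cdot\|$ for the $L^2$ norm, we therefore have
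$$
E_r(C)=c'_{n,r}\,|C|^2\,\mathbb E S_C^r,\qquad \|S_C\|^2=\frac{2J(C)}{n|C|},\tag{4}
$$
with $c'_{n,r}>0$. Put
$$
S=\frac{S_K+S_L}2,\qquad W=\frac{S_L-S_K}2,\qquad \delta=1-\frac{|K||L|}{|M|^2},\qquad m=(24n^3)^{-1/2}.
$$

**Lemma 4.**

(a) *$\mathbb E\phi(S_M)\ge(1-\delta)\,\mathbb E\phi(S)$ for every Borel function $\phi\ge0$ on $[0,1]$.*

(b) *$\|W\|^2\le2\delta$.*

(c) *$m\le\|S_C\|\le1$ for $C=K,L,M$.*

*Proof.* For (a) and (b) we condition on $\theta$. Let $\rho=(Q_L'-Q_K')/(Q_L'+Q_K')$, and let $T$ be the interval between $U$ and $V$. Since quantiles increase,
$$S=|Q(U)-Q(V)|,\qquad W=\int_T\rho\,Q'.$$
By (BM) for sections, $f_M(Q)\ge\sqrt{f_K(Q_K)f_L(Q_L)}$. Equivalently,
$$
\frac{f_M(Q)\,Q'}{|M|}\ge\sqrt{\frac{1-\delta}{1-\rho^2}}\,.\tag{5}
$$

(a) The right side of (5) is at least $\sqrt{1-\delta}$. So the law of $Q_M(U)$, which has density $f_M/|M|$, is at least $\sqrt{1-\delta}$ times the law of $Q(U)$. Taking two independent copies gives (a).

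(b) The left side of (5) has integral at most $1$ over $(0,1)$. Jensen's inequality for the convex function $(1-s)^{-1/2}$ then gives $\int_0^1\rho^2\le\delta$.

The function $f_K$ is unimodal, so it is at most $f_K(Q_K(p))$ on one side of $Q_K(p)$. Its support has length at most $1$, so $\min(p,1-p)\,|K|\le f_K(Q_K(p))$. The same holds for $L$. Hence
$$p(1-p)\,Q'(p)\le1,\qquad\text{and also}\qquad\int_0^1Q'\le1.$$
A point $p$ lies in $T$ with probability $2p(1-p)$. By Cauchy–Schwarz,
$$
\mathbb EW^2\le\delta\;\mathbb E\int_T(Q')^2=2\delta\int_0^1p(1-p)\,Q'(p)^2\,dp\le2\delta .
$$

(c) Take sections orthogonal to a diameter of $C$. Over each section, $C$ contains the two cones with apexes at the ends of that diameter. Their heights add up to at least $\frac12$, so $f_C/|C|\le2n$. A probability density bounded by $2n$ has variance at least that of the uniform density of height $2n$, namely $1/(48n^2)$. So $J(C)/|C|\ge1/(48n^2)$, and (4) gives $\|S_C\|\ge m$. The upper bound holds because $S_C\le1$. ∎

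### The perturbation

Let $r=2+\varepsilon$ with $0\le\varepsilon\le\eta_n$. Put $e^\gamma=\|S_L\|/\|S_K\|$. On continuous functions $k$ on $[0,1]$, define the linear functional
$$
D(k)=\mathbb Ek(S_M)-(1-\delta)\,\frac{e^{\gamma}\,\mathbb Ek(S_K)+e^{-\gamma}\,\mathbb Ek(S_L)}2 .
$$
By (4), Lemma 3 says that $\sqrt{1-\delta}\,\|S_K\|\|S_L\|\le\|S_M\|^2$. Thus
$$
D(s^2)=\|S_M\|^2-(1-\delta)\|S_K\|\|S_L\|\ge\big(1-\sqrt{1-\delta}\big)\|S_M\|^2\ge\frac{m^2\delta}2.\tag{6}
$$

Now take $k(s)=s^r-s^2$. On $[0,1]$ we have $0\le s-s^{1+\varepsilon}\le\varepsilon s\log(1/s)\le\varepsilon$. Consequently
$$
-\varepsilon\le k\le0,\qquad|k'|\le2\varepsilon,\qquad k''\le r(r-1)-2\le4\varepsilon .
$$
By Lemma 4(c), $e^{|\gamma|}\le1/m$ and $|\gamma|\le\big|\|S_L\|-\|S_K\|\big|/m\le2\|W\|/m$.

For $|t|\le1$ let $\psi(t)=e^{-\gamma t}\,\mathbb Ek(S+tW)$. With $k,k',k''$ evaluated at $S+tW\in[0,1]$, Lemma 4(b) gives
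$$
\psi''(t)=e^{-\gamma t}\,\mathbb E\big[\gamma^2k-2\gamma k'W+k''W^2\big]
\le\frac{4\varepsilon}m\big(|\gamma|\,\|W\|+\|W\|^2\big)\le\frac{24\,\varepsilon\delta}{m^2}.
$$
So $\frac12(\psi(-1)+\psi(1))\le\psi(0)+12\varepsilon\delta/m^2$. Lemma 4(a) with $\phi=k+\varepsilon$ gives $\mathbb Ek(S_M)\ge(1-\delta)\psi(0)-\varepsilon\delta$. Together these yield
$$
D(k)=\mathbb Ek(S_M)-(1-\delta)\,\frac{\psi(-1)+\psi(1)}2\ge-\frac{13\,\varepsilon\delta}{m^2}.\tag{7}
$$

Suppose $K,L$ are not translates, so that $\delta>0$. Since
$$\varepsilon\le\frac1{15625\,n^6}<\frac1{14976\,n^6}=\frac{m^4}{26},$$
adding (6) and (7) gives $D(s^r)>0$. By the arithmetic–geometric mean inequality and (4),
$$
E_r(M)>\sqrt{E_r(K)E_r(L)}.\tag{8}
$$

Finally we remove the assumption on diameters. Let $K,L$ be any bodies as in (∗), and let $0<t<1$. For small $\tau>0$, a common dilation puts the diameters of $K_{t-\tau}$, $K_t$ and $K_{t+\tau}$ in $[\frac12,1]$. The bodies $K_{t\pm\tau}$ are not translates, because the difference of their support functions is $2\tau$ times that of $L$ and $K$. By (8) and homogeneity,
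$$E_r(K_t)^2>E_r(K_{t-\tau})\,E_r(K_{t+\tau}).$$
So the continuous function $t\mapsto E_r(K_t)$ attains its minimum on $[0,1]$ only at the endpoints, where it equals $E_r(K)=E_r(L)$. In particular $E_r(M)>E_r(K)$.

This proves (∗) in the last range and completes the proof of the Theorem. ∎
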